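# Locality transition of a classical entanglement Hamiltonian: Exact results for the Ising-Heisenberg bilayer

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin-1/2 bilayer with ferromagnetic (FM) Ising coupling in the layers and antiferromagnetic Heisenberg coupling between them has a diagonal entanglement Hamiltonian (EH). We determine when this diagonal operator is a local classical model, for every coupling ratio $g$ and every layer dimension $d$. Throughout the dimerized phase the EH has exponentially decaying interactions, and the decay length of its couplings equals the bulk correlation length. At the critical point the EH is still quasi-local, but its couplings have an infinite first moment. Throughout the FM phase it lies at a distance proportional to the volume from every finite-range Hamiltonian, classical or quantum. The proofs are nonperturbative. They use correlation inequalities and a relation between the EH couplings and the correlations of the interlayer spin current.

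## I. Introduction

The entanglement Hamiltonian $\mathcal H_A=-\ln\rho_A$ writes the reduced density matrix of a subsystem as a thermal state. Following Li and Haldane [1], it is often treated as the Hamiltonian of a physical edge, which presumes that it is local. For ladders and bilayers cut between the layers, strong-coupling expansions support this picture [2]. Away from that limit the EH can have phase transitions of its own [3], and simulations point to relevant long-range terms [4].

Wu *et al.* [5] introduced a model in which the question is especially clear:

$$
H=-J\sum_{\langle ij\rangle}\left(S^z_{A,i}S^z_{A,j}+S^z_{B,i}S^z_{B,j}\right)+J'\sum_i \mathbf S_{A,i}\cdot\mathbf S_{B,i}. \tag{1}
$$

Here $J,J'>0$ and $g=J'/J$. On the square lattice they found a transition from an FM phase to a dimerized phase at $g_c=3.045(2)$. They also showed that $\mathcal H_A$ is diagonal in $S^z$, and described it as a classical Ising model. However, a diagonal operator can be an arbitrary function of the spins.

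Wang *et al.* [6] studied the ladder version by simulation and solved a variant with XY rungs. Their data indicate that the EH stays short ranged until the critical point is reached. They infer long-range terms at that point from the absence of transitions in short-range chains. This inference is unavailable for a bilayer, since a short-range classical model in two dimensions can be critical or ordered.

The closest rigorous results concern classical restrictions of Gibbs and ground states. De Roeck *et al.* [7] proved that the spin distribution relevant here is Gibbsian at sufficiently large $g$. For the classical Ising model restricted to a hyperplane, the Gibbs property is known under suitable uniqueness conditions and fails at low temperature [8,9].

Is the EH of Eq. (1) a local classical model, and if so, what is its range? We answer this for all $g$. Each layer is a torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even and $N=L^d$ sites. The bilayer is $d=2$ and the ladder is $d=1$. We prove that the EH is quasi-local exactly when $g\ge g_c$, and short ranged exactly when $g>g_c$.

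Section II reduces the model to one layer and collects the tools. Section III gives the properties of the phases that we need. Section IV states and proves the main theorem, and Sec. V concludes.

## II. Method

We write $|x|$ for the maximum norm and $B_r=\{x:|x|\le r\}$. Positive constants $c,C$ depend only on $d$ and $g$ unless stated otherwise.

### A. Reduction to one layer

Each $n_i=S^z_{A,i}+S^z_{B,i}$ is conserved. On a rung with $n_i=0$, let $X_i,Y_i,Z_i$ be the Pauli matrices in the basis $|+\rangle=|{\uparrow\downarrow}\rangle$, $|-\rangle=-|{\downarrow\uparrow}\rangle$. Then

$$
S^z_{A,i}=-S^z_{B,i}=\tfrac12Z_i,\qquad \mathbf S_{A,i}\cdot\mathbf S_{B,i}=-\tfrac14-\tfrac12X_i,
$$

and $Y_i=2(\mathbf S_{A,i}\times\mathbf S_{B,i})^z$ is the interlayer spin current, up to normalization. When all $n_i$ vanish, $H=\frac J2H_I-\frac{J'}4N$, where

$$
H_I=-\sum_{\langle ij\rangle}Z_iZ_j-g\sum_iX_i . \tag{2}
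$$

By the Perron–Frobenius theorem, $H_I$ has a unique normalized ground state $\psi(s)>0$, where $s\in\{\pm1\}^\Lambda$. It is invariant under spin reversal. Denote its energy by $E_0$.

**Proposition 1.** *The ground state of $H$ is unique and has $n_i=0$ on every rung. The EH is diagonal, with entries*

$$
K(s)=-\ln\mu_L(s),\qquad \mu_L(s)=\psi(s)^2 . \tag{3}
$$

*Proof.* Consider a sector in which $P=\{i:n_i\neq0\}$ is nonempty. The Ising terms on a bond between $P$ and $P^c$ cancel between the two layers. The lowest energy in this sector is therefore

$$
\tfrac J2E_0(P^c)-\tfrac J2\sum_{\langle ij\rangle\subset P}n_in_j-\tfrac{J'}4N+\tfrac{J'}2|P|,
$$

where $E_0(P^c)$ is the ground energy of Eq. (2) restricted to $P^c$.

In the sector with all $n_i=0$, take as a trial state the ground state on $P^c$, with the spins $Z_i$ on $P$ frozen to the previous values of $n_i$. Bonds between $P$ and $P^c$ contribute nothing, by spin reversal on $P^c$. The trial energy is thus lower by $J'|P|/2$. Finally, different $s$ give orthogonal states of layer $B$, so the partial trace yields Eq. (3). ∎

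The same form of $\rho_A$ was derived for the XY ladder in Ref. [6]. See also Ref. [10] for the relation between entanglement and Shannon entropies.

### B. Path integral and correlation inequalities

Put $U=\sum_{\langle ij\rangle}Z_iZ_j$. For $\epsilon g<1$, the positive definite matrix $e^{\epsilon U/2}\prod_i(1+\epsilon gX_i)\,e^{\epsilon U/2}$ is the transfer matrix of a zero-field Ising ferromagnet on $\Lambda\times\epsilon\mathbb Z$. Its spatial coupling is $\epsilon$ and its temporal coupling is $\gamma=-\frac12\ln(\epsilon g)$.

As $\epsilon\to0$, the law of one time slice tends to $\mu_L$, and the two-point function tends to

$$
G_L(x,t)=\langle\psi|Z_0\,e^{-|t|(H_I-E_0)}Z_x|\psi\rangle .
$$

We write $G_L(x)=G_L(x,0)$. The following results for Ising ferromagnets pass to this limit.

**(i) Standard inequalities** [11,12]. Correlations increase with the couplings (Griffiths). After any set of spins is pinned, increasing functions are positively correlated (FKG). The Messager–Miracle-Solé inequality gives $G_L(x,t)\le G_L(x)$. Ginibre's inequality gives

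$$
\operatorname{Cov}(\sigma_a\sigma_b,\sigma_u\sigma_v)\ge\langle\sigma_a\sigma_u\rangle\langle\sigma_b\sigma_v\rangle-\langle\sigma_a\sigma_v\rangle\langle\sigma_b\sigma_u\rangle . \tag{4}
$$

**(ii) Reflection positivity** [11,13]. Write $x=(n,y)$, where $n$ is the first coordinate. For $1\le n<L$, the function $(y,t)\mapsto G_L((n,y),t)$ is positive definite. Moreover, $S_L(k,t)=\sum_xe^{ikx}G_L(x,t)$ obeys the infrared bound

$$
\int_0^\infty S_L(k,t)\,dt\le C|k|^{-2},\qquad k\ne0 .
$$

**(iii) Simon–Lieb criterion** [14]. Let $m_r$ be the magnetization at the center of $B_r\times(-r,r)$ with all outside spins pinned to $+1$, and set $m_0=1$. Let $G^Q$ be the two-point function from the center of $Q=B_\ell\times[-T,T]$, with free boundary conditions. If, for some $Q$,

$$
\varphi(Q)=2\sum_{x\in B_\ell}G^Q(x,T)+2d\sum_{|x|=\ell}\int_{-T}^TG^Q(x,t)\,dt<1, \tag{5}
$$

then $m_r$ decays exponentially in $r$.

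**(iv) Ding–Song–Sun inequality** [15, Theorem 1.1 and Corollary 1.3]. Pin any set of spins to arbitrary values. The covariance of two other spins is then at most their correlation in the unpinned model. If a further set is switched from all $-1$ to all $+1$, the resulting change of any magnetization is at most its value without the first pinning.

We need one consequence of (ii). The function $S_L(k,t)$ is the Laplace transform in $t\ge0$ of a positive measure whose first moment is $2g\langle X_0\rangle\le2g$. Cauchy–Schwarz gives $S_L(k,0)\le C/|k|$. Monotonicity in $t$ gives $S_L(k,t)\le C/(t|k|^2)$, and hence also $S_L(k,t)\le C|k|^{-3/2}t^{-1/2}$.

Define

$$
M_L(t)=\frac{S_L(0,t)}N,\qquad w_R(x)=\prod_{a=1}^d\left(1-\frac{|x_a|}R\right)_+ .
$$

The Fourier transform $\hat w_R$ is a product of Fejér kernels, each between $0$ and $\min\{R,C/(Rk_a^2)\}$. For $d\ge2$ and $p\in\{1,3/2\}$, the bound $|k|^{-p}\le|k_1k_2|^{-p/2}$ gives $\int\hat w_R(k)|k|^{-p}\,dk\le CR^p$. Separating the mode $k=0$, we obtain for $d\ge2$

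$$
\limsup_{L\to\infty}\Big[\sum_xw_R(x)G_L(x,t)-R^dM_L(t)\Big]\le CR\min\{1,\sqrt{R/t}\}. \tag{6}
$$

### C. Fields and couplings of the EH

Let $s^i$ denote $s$ with spin $i$ flipped, and $s^{i\pm}$ denote $s$ with that spin set to $\pm1$. Define the local field and the pair coupling by

$$
b_i(s)=\tfrac12\left[K(s^{i-})-K(s^{i+})\right],\qquad 
\mathcal J_{ij}(s)=\tfrac12\left[b_i(s^{j+})-b_i(s^{j-})\right]. \tag{7}
$$

For a two-body Ising model, $\mathcal J_{ij}$ is the usual exchange constant. In general it depends on the other spins. The conditional mean of $s_i$ given all other spins is $\tanh b_i$.

**Lemma 1.** *Let $\kappa=1+4d/g$. Then $\psi(s^i)\le\kappa\psi(s)$ for all $s$ and $i$, so $|b_i|\le\ln\kappa$.*

*Proof.* Fix $i$, and let $s$ maximize $\psi(s^i)/\psi(s)$, with maximum $\lambda\ge1$. Subtracting the eigenvalue equations at $s$ and $s^i$ gives

$$
U(s)-U(s^i)=g\sum_j\left[\frac{\psi((s^i)^j)}{\psi(s^i)}-\frac{\psi(s^j)}{\psi(s)}\right].
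$$

The terms with $j\ne i$ are nonpositive by maximality, and the term $j=i$ equals $\lambda^{-1}-\lambda$. The left side is at least $-4d$. Hence $\lambda-1\le\lambda-\lambda^{-1}\le4d/g$. ∎

## III. Phase diagram and critical point

By Proposition 1, the ground-state phase diagram is that of the transverse-field Ising model (2). The following facts are known for that model [16,17]. There is a $g_c\in(0,\infty)$ such that:

- For $g<g_c$, $\lim_r m_r>0$, and $\liminf_LG_L(x)\ge q>0$ with $q$ independent of $x$.
- For $g\ge g_c$, $m_r\to0$. All boundary conditions then give the same infinite-volume state, with time-slice law $\mu$ and two-point function $G(x,t)$.
- For $g>g_c$, $G(x,t)$ decays exponentially in $|x|+|t|$. By (iii), $m_r\le Ce^{-cr}$.

For $d=1$, $g_c=1$. For $d=2$, the published Ising estimate $3.04438(2)$ [18] applies to the bilayer and agrees with Ref. [5].

By FKG, $G_L(x,t)\le m_r$ whenever $(x,t)$ lies outside $B_r\times(-r,r)$ and $L\ge2r+2$. Thus for $g\ge g_c$ the correlations vanish at infinity and $M_L(0)\to0$.

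We need two further properties, one at $g_c$ and one below it.

**Lemma 2.** *At $g=g_c$, $\sum_xG(x)=\infty$.*

*Proof.* Suppose the sum is finite. Since $G(x,T)\le G(x)$ and $G(x,T)\to0$ as $T\to\infty$, we can choose $T$ with $2\sum_xG(x,T)<\frac12$. Next choose $\ell$ with $4dT\sum_{|x|=\ell}G(x)<\frac12$. As $G^Q\le G$, this gives $\varphi(Q)<1$. The finite-box quantity $\varphi(Q)$ is continuous in $g$, so Eq. (5) also holds slightly below $g_c$. There $m_r\not\to0$, a contradiction. ∎

**Lemma 3.** *For $g<g_c$ and large $L$, the gap $\Delta_L$ of $H_I$ satisfies $\Delta_L\le e^{-cN}$.*

The proof of this auxiliary bound adapts the surface-tension argument of Lebowitz and Pfister [19].

*Proof.* For $d=1$, the two lowest energies are $-\sum_k|1-ge^{ik}|$, summed over antiperiodic and periodic momenta respectively [20]. The summand extends analytically to a strip, so the two sums differ by an exponentially small amount.

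Let $d\ge2$ and fix $g'\in(g,g_c)$. Since $\sum_xw_R(x)=R^d$, Eq. (6) at $t=0$ and large $R$ gives $\liminf_LM_L(0)>0$ at $g'$. By the Griffiths inequality there is $a>0$ such that, for large $L$, $M_L(0)\ge2a$ throughout $[g,g']$.

In the discretized model, let $M_j$ be the correlation of the mean spins of two slices $j$ steps apart. It is nonincreasing in $j$. The derivative $\partial_\gamma M_n$ is a sum of nonnegative covariances, one for each temporal bond. Keep the bonds between slices $0$ and $n$, and use Eq. (4) and translation invariance:

$$
\begin{aligned}
\partial_\gamma M_n&\ge N\sum_{j=0}^{n-1}\left(M_jM_{n-j-1}-M_{j+1}M_{n-j}\right)\\
&=N\sum_{j=0}^{n-1}\left[(M_j-M_{j+1})M_{n-j-1}+M_{j+1}(M_{n-j-1}-M_{n-j})\right]\\
&\ge2NM_n(M_0-M_n).
\end{aligned}
$$

Here $\partial_\gamma=-2g\,\partial_g$. The inequality survives the continuum limit after integration in $g$, and the limit is smooth in $g$. Since $M_L(t)$ is convex for $t\ge0$,

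$$
-g\,\partial_gM_L(t)\ge NM_L(t)\left[M_L(0)-M_L(t)\right]\ge NM_L(t)\,t\,|\partial_tM_L(t)| . \tag{8}
$$

At field $u\in[g,g']$, the function $M_L(t)$ decreases strictly to zero, so $M_L(\tau(u))=a$ defines a time $\tau(u)$. Equation (8) gives $u\tau'(u)\le-aN\tau(u)$. At $g'$ we have $|\partial_tM_L|\le2g'/N$, so $\tau(g')\ge aN/(2g')$. Therefore

$$
\tau(g)\ge\frac{aN}{2g'}\left(\frac{g'}g\right)^{aN}.
$$

The spectral representation gives $a\le e^{-\Delta_L\tau(g)}$, which proves the lemma. ∎

## IV. Entanglement Hamiltonian

An operator on layer $A$ has *range $R$* if it is a sum of terms supported on sets of diameter at most $R$. The terms may have any strength and need not be diagonal or translation invariant. We measure the nonlocality of the EH in operator norm by

$$
\delta_L(R)=\frac1N\inf\left\{\|\mathcal H_A-W\|:\ W\text{ has range }R\right\}.
$$

When the infinite-volume couplings exist, we denote their mean and maximum by

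$$
\bar{\mathcal J}(x)=\mu(\mathcal J_{0x}),\qquad D(x)=\sup_s\mathcal J_{0x}(s),\qquad x\neq0 .
$$

**Theorem.** *The following hold for every $d\ge1$.*

**(a) Quasi-locality.** *For $g\ge g_c$, the fields $b_i$ converge uniformly as $L\to\infty$ to continuous functions of the spins. Moreover,*

$$
0\le\mathcal J_{0x}\le\kappa^4G(x),\qquad \delta_L(2r)\le4\kappa^2m_r\quad(L\ge2r+2).
$$

**(b) Dimerized phase.** *For $g>g_c$, $K=\mathrm{const}+\sum_{i,r}\Phi_{i,r}$, where $\Phi_{i,r}$ depends only on the spins in $i+B_r$ and $\|\Phi_{i,r}\|\le Ce^{-cr}$ uniformly in $L$. For all $n\ge1$,*

$$
\frac{c}{n^2}\,G(ne_1)\le\bar{\mathcal J}(ne_1)\le D(ne_1)\le\kappa^4G(ne_1). \tag{9}
$$

*Along a lattice axis, the couplings therefore decay with exactly the bulk correlation length $\xi$, which diverges as $g\downarrow g_c$.*

**(c) Critical point.** *At $g=g_c$,*

$$
\sum_x|x|\,D(x)=\infty . \tag{10}
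$$

**(d) FM phase.** *For $g<g_c$, all large $L$ and all $R\ge1$,*

$$
\delta_L(R)\ge c-CR/L . \tag{11}
$$

Thus $\lim_{R\to\infty}\limsup_{L\to\infty}\delta_L(R)$ vanishes exactly when $g\ge g_c$. Equation (10) excludes every bound $D(x)\le C|x|^{-d-1-\varepsilon}$ with $\varepsilon>0$. Equation (11) shows that in the FM phase even a range equal to a small fixed fraction of $L$ leaves an extensive error.

### A. Quasi-locality

Fix the spins other than $i$ and $j$. Write $\psi_{\pm\pm}$ for the four amplitudes and $p$ for the sum of their squares. Then

$$
e^{2\mathcal J_{ij}}=\frac{\psi_{++}\psi_{--}}{\psi_{+-}\psi_{-+}},\qquad \psi_{+-}\psi_{-+}\ge\frac p{4\kappa^2}, \tag{12}
$$

where the second relation follows from Lemma 1. The conditional covariance of $s_i$ and $s_j$ equals

$$
4p^{-2}(\psi_{+-}\psi_{-+})^2\left(e^{4\mathcal J_{ij}}-1\right).
$$

By FKG and (iv), it lies between $0$ and $G_L(i-j)$. Hence $0\le\mathcal J_{ij}\le\kappa^4G_L(i-j)$. In particular, $b_i$ is an increasing function of the spins.

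Now fix a configuration $\eta$ on $B_r\setminus\{0\}$. The field $b_0$ is largest when the spins outside $B_r$ are all $+1$, and smallest when they are all $-1$. By (iv) and FKG,

$$
\tanh b_0(\eta,+)-\tanh b_0(\eta,-)\le2\mu_L\left(s_0\mid s=+\text{ outside }B_r\right)\le2m_r .
$$

The derivative of $\tanh b$ is at least $\kappa^{-2}$ for $|b|\le\ln\kappa$. So

$$
|b_0(s)-b_0(s')|\le2\kappa^2m_r\qquad\text{if }s=s'\text{ on }B_r . \tag{13}
$$

The conditional mean $\mu_L(s_0\mid\eta)$ is within $2m_r$ of $\tanh b_0$ for every extension of $\eta$. For $g\ge g_c$ it converges as $L\to\infty$, because cylinder probabilities converge and are bounded below by Lemma 1. Since $m_r\to0$, the fields converge uniformly to continuous limits.

The conditional law of a finite set of spins, given all others, is determined by finitely many fields. These laws therefore converge uniformly as well. Their limits are the conditional laws of $\mu$, and they inherit FKG and (iv).

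To build the interaction we use the standard telescoping construction [21]. Order the sites, and let $s^{(i)}$ equal $s$ before site $i$ and $+1$ from site $i$ onward. Then

$$
K(s)=K(+)+\sum_i(1-s_i)\,b_i(s^{(i)}).
$$

Let $b_i^r$ be $b_i$ with all spins outside $i+B_r$ set to $+1$. Replacing $b_i$ by $b_i^r$ produces an operator of range $2r$. By Eq. (13), the error is at most $4\kappa^2m_rN$. This proves (a).

With $b_i^{-1}=0$, the terms

$$
\Phi_{i,r}=(1-s_i)\left(b_i^r-b_i^{r-1}\right)(s^{(i)}),\qquad 0\le r\le L/2,
$$

sum to $K-K(+)$. They satisfy $\|\Phi_{i,0}\|\le2\ln\kappa$ and $\|\Phi_{i,r}\|\le4\kappa^2m_{r-1}$ for $r\ge1$. This proves the first statement of (b).

### B. Spin currents and the range of the EH

Lower bounds on the couplings come from the current correlation $\Gamma_L(x)=-\langle\psi|Y_0Y_x|\psi\rangle$.

**Lemma 4.** *For every $g>0$ and $x\ne0$,*

$$
\kappa^{-2}\mu_L(\mathcal J_{0x})\le\Gamma_L(x)\le2\mu_L(\mathcal J_{0x}). \tag{14}
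$$

*Proof.* Since $Y|s\rangle=is|-s\rangle$ for a single spin,

$$
\Gamma_L(x)=2\sum\left(\psi_{++}\psi_{--}-\psi_{+-}\psi_{-+}\right),
$$

where the sum runs over the spins other than $0$ and $x$. Each summand equals $\psi_{++}\psi_{--}(1-e^{-2\mathcal J_{0x}})$, which is at most $p\mathcal J_{0x}$. It also equals $\psi_{+-}\psi_{-+}(e^{2\mathcal J_{0x}}-1)$, which is at least $p\mathcal J_{0x}/(2\kappa^2)$ by Eq. (12). ∎

The current also controls the short-time behavior of $G_L$. We have $[H_I,Z_x]=2igY_x$, and $\langle Z_0Y_x\rangle=0$ for $x\neq0$ because $\psi$ is real. Therefore

$$
G_L(x,t)=G_L(x)-2g^2t^2\,\Gamma_L(x)+o(t^2),\qquad x\ne0 . \tag{15}
$$

Let $w\ge0$ be a finitely supported, positive definite function on $\mathbb Z^{d-1}$, and let $n\ge1$. By (ii), $F(t)=\sum_yw(y)G_L((n,y),t)$ is positive definite. For any positive integer $\ell$, Bochner's theorem and $1-\cos\ell u\le\ell^2(1-\cos u)$ give

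$$
F(0)-F(t)\le\ell^2\left[F(0)-F(t/\ell)\right].
$$

Let $\ell\to\infty$, apply Eqs. (15) and (14), and then let $L\to\infty$. For $g\ge g_c$ and **all** $t$, this gives

$$
\sum_yw(y)\left[G((n,y),0)-G((n,y),t)\right]\le4g^2t^2\sum_yw(y)\,\bar{\mathcal J}(n,y). \tag{16}
$$

Thus a spatial correlation can decay in imaginary time only if the EH directly couples the two sites.

Now let $g>g_c$. The Griffiths inequality gives $G(ne_1)\ge G(e_1)^n$ with $G(e_1)>0$, while $G(ne_1,t)\le Ce^{-c|t|}$. For a large constant $A$ independent of $n$, it follows that $G(ne_1,An)\le\frac12G(ne_1)$. Equation (16), with $w$ concentrated at $y=0$, yields

$$
\bar{\mathcal J}(ne_1)\ge\frac{G(ne_1)}{8g^2A^2n^2}.
$$

Together with (a), this proves Eq. (9).

The correlation length is defined by $\xi^{-1}=-\lim_n n^{-1}\ln G(ne_1)$. Supermultiplicativity and (ii) give $G(x)\le e^{-|x|/\xi}$. Since $G$ is an increasing limit of free-box correlations, its value at $g_c$ is its supremum over $g>g_c$. If $\xi$ stayed bounded as $g\downarrow g_c$, then $G$ would be summable at $g_c$, contradicting Lemma 2. This completes (b).

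For the ladder, (b) and the uniqueness theorem for short-range chains [21] exclude magnetic order of the EH at every nonzero temperature when $g>1$. This proves the behavior observed on the dimerized side in Ref. [6].

### C. The critical point

Set $g=g_c$ and suppose that $D_1=\sum_x|x|D(x)<\infty$. We will contradict Lemma 2. Write $\chi(R)=\sum_{|x|\le R}G(x)$.

**Step 1: $\chi(R)=o(R)$.** For $d=1$ this follows from $G(x)\to0$.

For $d\ge2$, we have $M_L(t)\le M_L(0)\to0$ and $w_{2R}\ge2^{-d}$ on $B_R$. Equation (6) therefore gives, for $R,A\ge1$,

$$
\chi(R)\le CR,\qquad\sum_xw_{2R}(x)\,G(x,AR)\le CRA^{-1/2}.
$$

Fix $\theta\in(0,1)$. Apply Eq. (16) with $t=AR$ and $w(y)=w_{2R}(n,y)$, and sum over $n>\theta R$:

$$
\sum_{x_1>\theta R}w_{2R}(x)G(x)\le CRA^{-1/2}+4g^2A^2R^2\sum_{|x|>\theta R}D(x).
$$

The last term is at most $4g^2A^2\theta^{-1}R\sum_{|x|>\theta R}|x|D(x)$, which is $o(R)$ at fixed $A$ and $\theta$. By lattice symmetry,

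$$
\chi(R)\le\chi(\theta R)+2d\,2^d\sum_{x_1>\theta R}w_{2R}(x)G(x).
$$

Hence $\limsup_R\chi(R)/R\le C(\theta+A^{-1/2})$. Now let $\theta\to0$ and $A\to\infty$.

**Step 2: an inequality within the layer.** We show that, for $x\notin B_r$,

$$
G(x)\le\sum_{z\notin B_r}p_r(z)\,G(x-z),\qquad p_r(z)=\kappa^4\sum_{y\in B_r}G(y)D(z-y). \tag{17}
$$

This is an analog of Simon's inequality [14] for the many-body interaction $K$. The proof uses domination by linear functions, as in Ref. [22].

Let $f$ be the conditional mean of $s_0$ given the spins outside $B_r$. It is continuous by (a). Fix $z\notin B_r$ and all the other spins outside $B_r$. Let $\nu_\pm$ be the conditional laws on $B_r$ for $s_z=\pm1$. Then $\nu_+\propto e^{2b_z}\nu_-$, so

$$
f(s^{z+})-f(s^{z-})=\frac{\operatorname{Cov}_{\nu_-}(s_0,e^{2b_z})}{\nu_-(e^{2b_z})}.
$$

Raising $s_y$ increases $e^{2b_z}$ by at most $4\kappa^2D(z-y)$. Therefore

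$$
2\kappa^2\sum_{y\in B_r}D(z-y)s_y-e^{2b_z}
$$

is increasing on $B_r$. By FKG and (iv), the numerator above is at most $2\kappa^2\sum_yD(z-y)G(y)$. The denominator is at least $\kappa^{-2}$. Thus $f(s^{z+})-f(s^{z-})\le2p_r(z)$.

Since $p_r$ is summable and $f$ is continuous, the function $\sum_{z\notin B_r}p_r(z)s_z-f$ is continuous and increasing. Its covariance with $s_x$ under $\mu$ is nonnegative. As $\mu(s_x)=0$ and $\mu(fs_x)=G(x)$, this is Eq. (17).

**Step 3: the contradiction.** Let $\phi_r=\sum_{z\notin B_r}p_r(z)$. For given $y$ and $u$, at most $|u|$ integers $r$ satisfy $|y|\le r<|y+u|$. By Step 1,

$$
\sum_{r=1}^R\phi_r\le\kappa^4D_1\,\chi(R)=o(R).
$$

So $\phi_r<1$ for some $r$. Put $\chi^*_n=\sup_u\sum_{x\in u+B_n}G(x)$, which is finite. Equation (17) gives $\chi_n^*\le|B_r|+\phi_r\chi_n^*$. Hence $\sum_xG(x)\le|B_r|/(1-\phi_r)$, contradicting Lemma 2. This proves (c).

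### D. The ferromagnetic phase

We show that an approximately local EH would force a gap larger than Lemma 3 allows. The comparison uses the canonical-path method for Markov chains [23].

Order the sites lexicographically, and let $V_k$ consist of the first $k$ sites. Given configurations $s$ and $s'$, let $\eta_k$ equal $s'$ on $V_k$ and $s$ elsewhere. Let $\bar\eta_k$ equal $s$ on $V_k$ and $s'$ elsewhere. Define the largest exchange energy by

$$
\Omega=\max_{k,s,s'}\left[K(\eta_k)+K(\bar\eta_k)-K(s)-K(s')\right].
$$

Then $\mu_L(s)\mu_L(s')\le e^\Omega\mu_L(\eta_k)\mu_L(\bar\eta_k)$. For each $k$, the map $(s,s')\mapsto(\eta_k,\bar\eta_k)$ is a bijection. The path $s=\eta_0,\dots,\eta_N=s'$ changes at most one spin per step. For any real function $f$, Cauchy–Schwarz along this path gives

$$
\begin{aligned}
\operatorname{Var}_{\mu_L}f&=\tfrac12\sum_{s,s'}\mu_L(s)\mu_L(s')\left[f(s)-f(s')\right]^2\\
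&\le\tfrac12Ne^\Omega\sum_{s,i}\mu_L(s)\left[f(s^i)-f(s)\right]^2 .
\end{aligned}
$$

On the other hand,

$$
\langle f\psi|H_I-E_0|f\psi\rangle=\frac g2\sum_{s,i}\psi(s)\psi(s^i)\left[f(s^i)-f(s)\right]^2,
$$

and $\psi(s)\psi(s^i)\ge\mu_L(s)/\kappa$. The variational principle gives $\Delta_L\ge ge^{-\Omega}/(\kappa N)$. By Lemma 3, for $g<g_c$ and large $L$,

$$
\Omega\ge cN . \tag{18}
$$

Now let $W$ have range $R$. Taking its diagonal part preserves the range and does not increase $\|\mathcal H_A-W\|$, so we may assume that $W$ is diagonal.

Choose $k,s,s'$ attaining $\Omega$. Let $\partial V$ be the set of sites of $V_k$ within distance $R$ of its complement. It has at most $3RL^{d-1}$ sites. Modify $s'$ so that it agrees with $s$ on $\partial V$. This alters only $s'$ and $\eta_k$. By Lemma 1, the exchange energy of $K$ changes by at most $4|\partial V|\ln\kappa$.

After this modification, the exchange energy of every term of $W$ vanishes. A term supported in $V_k$ sees only an interchange of $s$ and $s'$. Any other term meets $V_k$ only inside $\partial V$, where the two configurations agree. Consequently,

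$$
\Omega\le4\|\mathcal H_A-W\|+12RL^{d-1}\ln\kappa .
$$

Combining this with Eq. (18) proves (d). ∎

## V. Conclusion

The layer EH of the Ising-Heisenberg bilayer is diagonal at every coupling, but it is a short-range classical model only in the dimerized phase. There the decay length of its couplings equals the bulk correlation length. At the quantum critical point it is quasi-local and long ranged. In the FM phase no finite-range Hamiltonian approximates it with a small error per site. These statements hold in every dimension, including the original square-lattice bilayer.

Lemma 4 also gives a way to measure the EH without replicas. Up to explicit bounded factors, its mean pair coupling is an equal-time correlation of interlayer spin currents.

Two questions remain open. First, Eq. (10) concerns the largest coupling over spin backgrounds and does not fix the critical decay exponent. Second, we have not proved the observation of Ref. [6] that the EH of the FM ladder is ordered at every finite temperature. Equation (11) establishes a nonlocality consistent with that behavior.
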